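\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\def\AA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\tN{\widetilde{\mathcal{N}}}
\newcommand\dG{G^{\vee}}
\newcommand\dB{B^{\vee}}
\newcommand\Sh{\mathit{Sh}}
\newcommand\St{\mathit{St}}
\newcommand\alt{\mathit{alt}}
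\newcommand\Avg{\mathrm{Avg}}
\newcommand\Bun{\mathrm{Bun}}
\newcommand\Coh{\mathrm{Coh}}
\newcommand\Cone{\mathrm{Cone}}
\newcommand\Eis{\mathrm{Eis}}
\newcommand\End{\mathrm{End}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\Loc{\mathrm{Loc}}
\newcommand\Perf{\mathrm{Perf}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\QCoh{\mathrm{QCoh}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\Wh{\mathrm{Wh}}
\newcommand\pr{\mathrm{pr}}
\newcommand\pt{\mathrm{pt}}
\newcommand\tr{\mathrm{tr}}
\newcommand\vn{\varnothing}
\newcommand\isom{\xrightarrow{\ \sim\ }}

\title[Geometric Langlands over the pair of pants]{A short proof of the geometric Langlands correspondence in rank one\\ over the pair of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Nadler--Yun equivalences for $\SL(2)$ and $\PGL(2)$ on the projective line with three marked points. For $\PGL(2)$, one Eisenstein sheaf generates each side under Hecke operators, and two arguments of Nakayama type identify the two sides.
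\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Main result}

Mark the complex projective line at $S=\{0,1,\infty\}$ and put $U=\PP^1\setminus S$. Let $G$ be one of $\PGL(2)$, $\SL(2)$, and let $\dG$ be the other.

On the automorphic side we have the stack $\Bun_G(\PP^1,S)$ of rank two bundles $\cE$ with a line $\ell_s\subset\cE_s$ for each $s\in S$. The bundle is taken up to twist if $G=\PGL(2)$, and has trivialized determinant if $G=\SL(2)$. We write $\Sh_!(\Bun_G(\PP^1,S))$ for the dg category of constructible complexes of $\QQ$-vector spaces whose stalks vanish outside a substack of finite type.

On the spectral side we work over $\QQ$. Let $\tN$ be the variety of pairs $(A,\ell)$, where $\ell\subset \QQ^2$ is a line and $A\in\SL(2)$ fixes $\ell$ pointwise. Put
\[
\Loc_{\dG}(\PP^1,S)=\{(A_s,\ell_s)_{s\in S}\in\tN^S : A_0A_1A_\infty=1\text{ in }\dG\}/\dG .
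\]
When $\dG=\PGL(2)$, we also consider the $\SL(2)$-equivariant coherent complexes on the scheme in braces on which the center acts by the sign character. They form a category $\Coh^{\SL(2)-\alt}(\Loc_{\PGL(2)}(\PP^1,S))$.

The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[Nadler--Yun \cite{NY1}]\label{t:main}
There exist equivalences of dg categories
\begin{align}
\Coh(\Loc_{\SL(2)}(\PP^1,S))&\isom\Sh_!(\Bun_{\PGL(2)}(\PP^1,S)),\label{e:main1}\\
\Coh^{\SL(2)-\alt}(\Loc_{\PGL(2)}(\PP^1,S))&\isom\Sh_!(\Bun_{\SL(2)}(\PP^1,S))\label{e:main2}
\end{align}
that respect Hecke modifications and parabolic induction.
\end{theorem}

Precisely, the equivalences intertwine the actions of the affine Hecke category at the three points of $S$. They also intertwine the actions of $\Perf(\Loc_{\dG}(\PP^1,S))$, which encode the spherical Hecke operators over $U$. They send the spectral Eisenstein sheaf $\cO_\Delta(n+1)$ of Section~\ref{ss:loc} to the automorphic Eisenstein sheaf $\Eis_n$ of Section~\ref{ss:eis}, for all $n$ in \eqref{e:main1} and for even $n$ in \eqref{e:main2}. In addition, \eqref{e:main1} sends the structure sheaf to the Whittaker sheaf.

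\subsection{Sketch of proof}

We describe the proof of \eqref{e:main1}. It accounts for all of \eqref{e:main2} except a summand equivalent to $\Vect$.

\subsubsection{The functor}
Let $\Psi$ be the right adjoint to the action of perfect complexes on the Whittaker sheaf. It goes from automorphic sheaves to quasi-coherent sheaves and commutes with Hecke operators. Under these operators, each side of \eqref{e:main1} is generated by one Eisenstein sheaf. So we only have to compute $\Psi$ on this sheaf and on morphisms into it.

\subsubsection{Eisenstein series}
The stack of $\dB$-local systems is a quotient $\AA^2/\dB$. By looking at supports of automorphic sheaves, we see that the cohomology of $\Psi(\Eis_{-1})$ is a nonnegatively graded module over $\cO(\AA^2)$, with $\QQ$ in weight zero. A relation between averaging operators at the three points shows that its derived fiber at the origin is a complex of representations of $\SL(2)$. A representation with no negative weights is trivial, so the module is free of rank one.

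\subsubsection{Full faithfulness}
Let $C_n$ measure the failure of $\Psi$ to preserve $\Hom(\cF,\Eis_n)$. The Radon transform shows that $C_n=0$ if $\cF$ does not depend on the line at $1$. Beilinson's resolution of the diagonal of $\PP^1$ then gives $C_n\simeq C_{n-2}$ for every $\cF$. In any fixed degree, both of the spaces being compared vanish for $n\gg0$. Hence $C_n=0$.

\subsection{Earlier work}

The only earlier proof we know is the one in \cite{NY1}; our section references follow its arXiv version. We take from it the idea of acting on the Whittaker sheaf, the use of two marked points, and the elementary geometry of the two moduli stacks. Everything we need of this is proved below. Our external inputs are general results on which \cite{NY1} also rests: Bezrukavnikov's equivalence, Gaitsgory's central functor, and the formalism that integrates locally constant Hecke operators. They are stated in Sections~\ref{ss:kernels} and~\ref{ss:modif}.

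The new arguments are those of Sections~\ref{ss:psi eis} and~\ref{ss:equiv}. Together with two short generation lemmas, they replace \cite[\S\S5.3--5.6]{NY1}. We need no commutative diagrams for change of level, no categories of newforms, and no stratification of the spectral stack. We also avoid the matching of filtrations, endomorphism algebras and infinite resolutions by which the Eisenstein sheaves are identified there.

At the level of functions, Saffat \cite{S} showed that the automorphic module for $\PGL(2)$ is generated by one Eisenstein series subject to two relations. These are the relations in our Lemma~\ref{l:eis}. Passing to a right adjoint is the approach of \cite{B, GR}. Translation by a very dominant Wakimoto sheaf is used in the local theory \cite{B, DT}.

\subsection{Conventions}

Functors, fiber products and $\Hom$ are derived, and $\Vect$ denotes finite complexes of finite-dimensional $\QQ$-vector spaces. Generation is under shifts, cones and summands. A sheaf on a locally closed substack is always extended by zero. As in \cite{NY1}, we use the results quoted in Section~\ref{s:general} for $\QQ$-linear dg categories in the classical topology; see \cite{DT} for a treatment of the local theory in this language.

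%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General constructions}\label{s:general}

\subsection{Hecke kernels}\label{ss:kernels}

On $\tN$ we have the line bundles $\cO(-1)=\ell$ and $\cO(1)=\QQ^2/\ell$. The operator $A-1$ induces a map $e:\cO(1)\to\cO(-1)$, whose zero locus is $\PP^1$. Let $\St=\tN\times_{\dG}\tN$, which is the same derived scheme for both groups. Pushforward along the diagonal is a monoidal functor from $\cP=\Perf(\tN/\dG)$ to the convolution category $\Coh(\St/\dG)$. Its restriction to $\cZ=\Perf(\dG/\dG)$ is central.

Let $\cH_G$ be the affine Hecke category of Iwahori-equivariant constructible complexes with proper support on the affine flag variety. It is generated by the costandard objects $T_{w*}$, for $w$ in the extended affine Weyl group. These are invertible, with inverses $T_{w^{-1}!}$, so $\cH_G$ is rigid.

In $\cH_{\PGL(2)}$, let $\delta$ be the unit and $\tau$ the skyscraper sheaf on the other point orbit. Let $T_*$, $T_!$ and $\Avg=\QQ_{\PP^1}[1]$ be the costandard, standard and simple objects for the finite simple reflection. The Wakimoto sheaves are $J_n=(T_*\star\tau)^{\star n}$; in particular $J_{-1}=\tau\star T_!$. Convolutions of $J_{\pm1}$ and $\Avg$ generate $\cH_{\PGL(2)}$. The part supported on the neutral component is $\cH_{\SL(2)}$.

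\begin{theorem}[Bezrukavnikov \cite{B}]\label{t:bez}
There is a monoidal equivalence $\cH_G\simeq\Coh(\St/\dG)$. It sends $J_n$ to the line bundle $\cO(n)$ on the diagonal, and $\Avg$ to $\cO_{\PP^1\times\PP^1}(-1,-1)$.\footnote{The image of $\Avg$ is read off as follows. The big tilting sheaf, with constituents $\delta,\Avg,\delta$, corresponds in \cite{B} to the structure sheaf of the divisor $ed^2=0$ in $\tN\times\PP^1$, where $d$ is the equation of $\ell=\ell'$. The middle subquotient is $(d)/(ed)$.} It identifies Gaitsgory's central functor \cite{G}, together with its monodromy, with the above central functor from $\cZ$.
\end{theorem}

We identify the two categories from now on. The kernel $\kappa=\Cone(e:J_2\to\delta)$ is the structure sheaf of the diagonal of $\PP^1\times\PP^1$. Resolving this diagonal gives a triangle
\begin{equation}\label{e:beil}
\Avg\longrightarrow J_1\star\Avg\star J_1\longrightarrow\kappa .
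\end{equation}
We write $\epsilon:\Avg[-1]\to\delta$ for restriction from $\PP^1$ to the point orbit. It spans the space of such morphisms of degree zero.

\subsection{Hecke modifications}\label{ss:modif}

Modification at the points $s\in S$ gives three commuting actions $\star_s$ of $\cH_G$ on $\Sh_!(\Bun_G(\PP^1,S))$. If $\pi_s$ is the $\PP^1$-fibration that forgets $\ell_s$, then $\Avg\star_s=\pi_s^*\pi_{s*}[1]$, and $\epsilon$ induces the counit. The kernel $T_!$ acts through the correspondence that replaces $\ell_s$ by a different line. The kernel $\tau$ acts through the involution that replaces $\cE$ by $\ker(\cE\to\cE_s/\ell_s)$, the new line being the image of $\cE(-s)_s$.

On the spectral side, let $\Loc_{\dG}(U)$ be the stack of all local systems on $U$. Then $\Loc_{\dG}(\PP^1,S)$ is its fiber product with $(\tN/\dG)^S$ over $(\dG/\dG)^S$. For these stacks, quasi-coherent complexes on a fiber product form the relative tensor product, and also the category of linear functors \cite[Theorem 1.2]{BFN}. In particular,
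\begin{equation}\label{e:tensor}
\Perf(\Loc_{\dG}(\PP^1,S))\simeq\Perf(\Loc_{\dG}(U))\otimes_{\cZ^{\otimes S}}\cP^{\otimes S}.
\end{equation}
So the convolution action of $\cH_G$ on $\cP$ induces three commuting actions $\star_s$ on perfect complexes, and on quasi-coherent complexes.

The spherical Hecke operators enter through the next lemma. It is a special case of the main result of \cite{NY2}, whose argument is brief in rank one.

\begin{lemma}\label{l:const}
The spherical Hecke transforms of an object of $\Sh_!(\Bun_G(\PP^1,S))$ at $n$ moving points are locally constant along $U^n$.
\end{lemma}

\begin{proof}
The irreducible kernels are summands of convolution powers of the minuscule one. So it suffices to treat chains of modifications $\cE'\subset\cE$ of colength one at a moving point $x$. Such a modification projects smoothly to $\cE$ and properly to $(\cE',x)$. By the estimates for singular support \cite[\S5.4]{KS}, we must check the following: if a covector $(\varphi,\xi)$ at $(\cE',x)$ annihilates all deformations with $\cE$ fixed, then $\xi=0$. This statement is the same for both groups.

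Here $\varphi:\cE'\to\cE'\otimes\omega(S)$ is traceless with nilpotent residues. It is nilpotent, since $\det\varphi\in H^0(\omega^{2}(S))=0$. In a local frame $v_1,v_2$ of $\cE$ and a coordinate $z$, the subsheaf $\cE'$ has a frame $(z-x)v_1,\ v_2+yv_1$. Write $\varphi$ as a matrix in the latter frame. The residue pairing with $\partial_y$ gives $\varphi_{21}(x)=0$, and with $\partial_x$ it gives $\xi=\pm\varphi_{11}(x)$. Thus $\pm\xi$ is an eigenvalue of $\varphi(x)$, and so vanishes.
\end{proof}

Locally constant Hecke operators integrate to an action of $\Perf(\Loc_{\dG}(U))$ \cite[\S6.3]{NY2}, which commutes with the actions $\star_s$. By Gaitsgory's construction \cite{G}, the resulting action of $\cZ$ along a small circle about $s$ is the action through the central functor and $\star_s$. By \eqref{e:tensor}, we obtain the \emph{spectral action} $(P,\cF)\mapsto P\star\cF$ of $\Perf(\Loc_{\dG}(\PP^1,S))$ on $\Sh_!(\Bun_G(\PP^1,S))$.

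\subsection{Aspherical objects}

\begin{prop}\label{p:asph}
Let $W\in\Sh_!(\Bun_G(\PP^1,S))$ satisfy $\End(W)=\QQ$ and $\Avg\star_sW=0$ for all $s\in S$. Then the functor $P\mapsto P\star W$ intertwines the actions of $\cH_G^{\otimes S}$.
\end{prop}

\begin{proof}
It suffices to construct an $\cH_G^{\otimes S}$-linear functor on $\cP^{\otimes S}$ that sends $\cO$ to $W$. Indeed, such a functor is $\cP^{\otimes S}$-linear, so it is $P\mapsto P\star W$. As $\cZ$ acts centrally, its $\Perf(\Loc_{\dG}(U))$-linear extension to \eqref{e:tensor} is still $\cH_G^{\otimes S}$-linear.

The functor $\cH_G\to\cP$ given by $K\mapsto K\star\cO=\pr_{1*}K$ is essentially surjective. On ind-completions, its right adjoint $\pr_1^!$ is therefore conservative. It is also continuous, and $\cH_G$-linear by rigidity. By the Barr--Beck theorem \cite[\S4.7]{L}, $\Ind\,\cP$ is the category of right modules in $\Ind\,\cH_G$ over the algebra
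\[
\Xi=\pr_1^!\cO\simeq\cO_{\St}[-1],
\]
and $\cO$ is the free module. So it is enough to make $W$ a left module over $\Xi^{\boxtimes S}$. The relative tensor product with $W$ then sends $K\star\cO$ to $K\star W$, and is the required functor.

Now $\St$ is the derived zero locus in $\tN\times\PP^1$ of the section $(A-1)|_{\ell'}$ of the bundle $\Hom(\ell',\QQ^2)$. This section equals $ed$, where $d:\ell'\to\QQ^2/\ell$ is the projection. It lies in the line subbundle $\Hom(\ell',\ell)$, whose quotient is $\cO(1,1)$. Hence $\cO_{\St}$ has two cohomology sheaves: $\cO/(ed)$ in degree $0$, and its twist by $\cO(-1,-1)$ in degree $-1$. Filter the first by the multiples of $d$ and the second by the multiples of $e$. In each case the two graded pieces are $\delta$ and $\Avg$.

The subcategory generated by $W$ is equivalent to $\Vect$. It is preserved by the monoidal subcategories generated by $\delta$ and $\Avg$ at the three points. Thus $\Xi^{\boxtimes S}$ acts on it through a dg algebra, whose cohomology is $(\QQ\oplus\QQ[-1])^{\otimes S}$ by the previous paragraph. Pass to a strictly unital minimal $A_\infty$-model. Each product $m_n$ has degree $2-n$, so it preserves the part of positive degree. The projection to $H^0=\QQ$ is therefore an augmentation, and it makes $W$ a module.
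\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automorphic side}

Until Section~\ref{ss:sl2} we take $G=\PGL(2)$. We abbreviate $\cH=\cH_G$, $\Bun=\Bun_G(\PP^1,S)$ and $\cD=\Sh_!(\Bun)$.

\subsection{Moduli of bundles}\label{ss:bun}

For $k\ge1$ and $R\subset S$, let $Y_k(R)$ be the locus where $\cE\simeq\cO(k)\oplus\cO$ and $\ell_s$ lies in $\cO(k)$ exactly for $s\in R$. For $\#R\ne1$, let $Y_0(R)$ be the locus where $\cE$ is trivial and two of the lines agree exactly when both are indexed by $R$. These loci stratify $\Bun$.

The group $\PGL(2)$ is triply transitive on $\PP^1$, and a section of $\cO(k)$ takes arbitrary values at $k+1$ points. So every stratum is a single point, except for the open substack $V=Y_1(\vn)$. On $V$ we can move any two of the lines into the summand $\cO$. The position of the remaining line $\ell_s$ then identifies $\pi_s|_V$ with the projection
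\[
V\simeq\AA^1/\Gm\longrightarrow\pt/\Gm .
\]
All automorphism groups in $\Bun$ are connected, since each is the unit group of an algebra modulo scalars. Thus the constant sheaves on points generate $\cD$.

\subsection{Eisenstein series}\label{ss:eis}

Let $\Bun_B^n$ be the stack of pairs $\cL\subset\cE$ up to twist, where $\cL$ is a line subbundle and $2\deg\cL-\deg\cE=n$. Setting $\ell_s=\cL_s$ defines a map $q_n:\Bun_B^n\to\Bun$. Put
\[
\Eis_n=q_{n!}\QQ[-n-2].
\]
For $n\ge-1$ the inclusion $\cL\subset\cE$ splits, and $\cL$ is determined by its three fibers. Hence, up to shift, $\Eis_n$ is the constant sheaf on $Y_n(S)$ for $n\ge0$, and $\Eis_{-1}$ is the constant sheaf on the closed point of $V$.

\begin{lemma}\label{l:eis}
\begin{enumerate}
\item $J_m\star_s\Eis_n\simeq\Eis_{m+n}$ for all $s\in S$ and $m,n\in\ZZ$.
\item $\Avg\star_0\Avg\star_1\Eis_0\simeq\Avg\star_\infty\Avg\star_1\Eis_0$.
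\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $m=-1$. The sheaf $(\tau\star T_!)\star_s\Eis_n$ is the $!$-pushforward of $\QQ[-n-1]$ from the stack of pairs $\cL\subset\cE$ with a line $\ell\ne\cL_s$ in $\cE_s$. The map to $\Bun$ sends these data to the pair $\cL'=\cL(-s)\subset\cE'=\ker(\cE\to\cE_s/\ell)$, and then applies $q_{n-1}$. The first step is an isomorphism onto $\Bun_B^{n-1}$, since we recover $\cE$ as $\cE'+\cL'(s)$ and $\ell$ as the image of $\cE'_s$.

(2) Both sides are the constant sheaf on the locus $(\PP^1)^S/G$ of trivial bundles.
\end{proof}

\subsection{Whittaker sheaf}

Let $j:\pt\to V$ be the open point. Following \cite{NY1}, define $\Wh\in\cD$ to be $j_*\QQ$, extended by zero from $V$.

\begin{lemma}\label{l:wh}
\begin{enumerate}
\item $\End(\Wh)=\QQ$, and $\Avg\star_s\Wh=0$ for all $s\in S$.
\item $\Hom(\Wh,\Eis_n)=0$ and $\Hom(\Eis_{-1},\Eis_n)=0$ for $n\ge0$.
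\item $\Hom(\Wh,\Eis_{-1})=\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because both extension functors are fully faithful and $H^*_c(\AA^1,j_*\QQ)=0$. Part (2) holds because $V$ is open and $\Eis_n|_V=0$ for $n\ge 0$. For (3), the restriction of $j_*\QQ$ to $\pt/\Gm$ is the cone of the Euler class $c:\QQ[-2]\to\QQ$. So the complex in question is $\QQ[c]/(c)$.
\end{proof}

\subsection{Two point ramification}

\begin{lemma}\label{l:radon}
Let $s,t\in S$ be distinct.
\begin{enumerate}
\item Every object of $\cD$ pulled back along $\pi_s$ is isomorphic to $K\star_t\Avg[-1]\star_s\Eis_0$ for some $K\in\cH$.
\item For $E=\Eis_0$ and all $K,K'\in\cH$, the morphism $\epsilon$ induces an isomorphism
\begin{equation}\label{e:free}
\Hom_{\cH}(K,K')\isom\Hom(K\star_t\Avg[-1]\star_sE,\ K'\star_tE).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow, the second by adjunction, if $K\mapsto K\star_t\pi_{s*}\Eis_0$ is an equivalence from $\cH$ to $\Sh_!(\Bun_G(\PP^1,S\setminus\{s\}))$. This is the well-known Radon transform, and we recall the argument.

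By the Birkhoff decomposition, the points $b_w$ of $\Bun_G(\PP^1,S\setminus\{s\})$ are indexed by the extended affine Weyl group, with codimension equal to length. Here $b_1=\pt/\Gm$ is the trivial bundle with two distinct lines. Let $\cF_w$ be the constant sheaf on $b_w$, shifted by $\dim b_w$. If $r$ is a simple reflection and $rw>w$, then $b_w\cup b_{rw}$ is a fiber $\AA^1\cup\pt$, modulo automorphisms, of the $\PP^1$-fibration attached to $r$ at $t$. So $T_{r!}\star_t\cF_{rw}\simeq\cF_w$. As $\tau\star_t\cF_w\simeq\cF_{\tau w}$, we get $T_{w*}\star_t\cF_1\simeq\cF_w$ for all $w$.

Thus $K\mapsto K\star_t\cF_1$ matches two sets of generators. Since the $T_{w*}$ are invertible, it is an equivalence provided that each map $\Hom(\delta,T_{w*})\to\Hom(\cF_1,\cF_w)$ is an isomorphism. Both sides vanish if $w\ne1$, and for $w=1$ the map is the natural identification of two copies of $H^*(\pt/\Gm)$. Finally, $\pi_{s*}\Eis_0\simeq T_*\star_t\cF_1$, and $T_*$ is invertible.
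\end{proof}

\begin{lemma}\label{l:gen aut}
The affine Hecke translates of $\Eis_0$ generate $\cD$.
\end{lemma}

\begin{proof}
The subcategory they generate contains every $\Eis_n$ by Lemma~\ref{l:eis}, and every pullback along a map $\pi_s$ by Lemma~\ref{l:radon}. The constant sheaf on $\bigcup_{R'\supset R}Y_k(R')$ is a shift of $\Eis_k$ if $R=S$. Otherwise it is a pullback along $\pi_s$, for any $s\notin R$. By descending induction on $R$, the subcategory contains the constant sheaf on each stratum. As it contains $\Eis_{-1}$, it also contains the constant sheaves on both points of $V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral side}

\subsection{Moduli of local systems}\label{ss:loc}

Write $\Loc=\Loc_{\SL(2)}(\PP^1,S)=\Lambda/\SL(2)$, with $\Lambda\subset\tN^S$. It carries line bundles $\cO(a,b,c)$, indexed in the order $0,1,\infty$. On $\tN^S$, let $e_s$ be the map $e$ of the $s$-th factor, and let $d_{st}=\ell_s\wedge\ell_t$ be the equation of $\ell_s=\ell_t$. Since $A_s-1$ is the operator $v\mapsto e_s(\ell_s\wedge v)\ell_s$, we have
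\begin{equation}\label{e:trace}
\tr(A_sA_t)=2-e_se_td_{st}^2 .
\end{equation}
On $\Lambda$ this trace is $2$. So if $A_s\ne1$ and $A_t\ne1$, then $\ell_s=\ell_t$.

For $R\subset S$ with $\#R\ne1$, let $\Lambda_R\subset\Lambda$ be the classical closed subscheme where the lines indexed by $R$ agree and $A_s=1$ for $s\notin R$. By the above, these five subschemes cover $\Lambda$ as a set. They are smooth, since
\[
\Lambda_\vn=(\PP^1)^S,\qquad\Lambda_{S\setminus\{s\}}\simeq\tN\times\PP^1,\qquad\Lambda_S/\SL(2)\simeq\AA^2/\dB .
\]
They have the expected dimension three, so $\Lambda$ is a classical scheme. The last stack classifies unipotent $\dB$-local systems, and $e_0,e_1$ are the coordinates on $\AA^2$. We denote its structure sheaf by $\cO_\Delta$. The twist $\cO_\Delta(a,b,c)$ depends only on $n=a+b+c$, and is the spectral Eisenstein sheaf $\cO_\Delta(n)$.

\subsection{Two point ramification}

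The derived zero locus $\Loc_s$ of $e_s$ fits into a correspondence
\[
\Loc\xleftarrow{\ z_s\ }\Loc_s\xrightarrow{\ p_s\ }\Loc_{\SL(2)}(\PP^1,S\setminus\{s\}),
\]
where $p_s$ forgets $\ell_s$ and is a base change of $\pt/\dB\to\pt/\SL(2)$. With twists taken at $s$, put
\[
\eta_s(M)=p_{s*}(z_s^*M(-1)),\qquad\eta_s^\ell(N)=z_{s*}(p_s^*N)(-1)[-1].
\]
The normal bundle of $z_s$ is $\cO(-2)$, so $\eta_s^\ell$ is left adjoint to $\eta_s$. By Theorem~\ref{t:bez},
\begin{equation}\label{e:avg}
\Avg[-1]\star_sM\simeq\eta_s^\ell\eta_s(M).
\end{equation}
In particular $\Avg$, and hence all of $\cH$, preserves $\Coh(\Loc)$.

The adjunction is a base change of a $\cZ$-linear adjunction between $\Perf(\pt/\dG)$ and $\cP$. So its counit is induced by a nonzero morphism of kernels $\Avg[-1]\to\delta$, which must be a multiple of $\epsilon$.

\begin{lemma}\label{l:spec free}
The map \eqref{e:free} is also an isomorphism for $E=\cO_\Delta(1)$.
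\end{lemma}

\begin{proof}
Identify $\Loc_{\SL(2)}(\PP^1,S\setminus\{s\})$ with $\St/\SL(2)$, so that $\star_t$ becomes left convolution. The section $e_s$ is not a zero divisor on $\Lambda_S$, and $p_s$ maps its zero locus there isomorphically onto the diagonal. So $\eta_s(\cO_\Delta(1))$ is the monoidal unit, and the lemma follows by adjunction.
\end{proof}

\begin{lemma}\label{l:gen spec}
The affine Hecke translates of $\cO_\Delta(1)$ generate $\Coh(\Loc)$.
\end{lemma}

\begin{proof}
By \eqref{e:avg} and the previous proof, $\Avg\star_s\cO_\Delta(1)$ is $\cO_{\Lambda_{S\setminus\{s\}}}$ twisted by $\cO(-1)$ at $s$. The same calculation gives $\Avg\star_0\Avg\star_1\cO_\Delta(1)\simeq\cO_{\Lambda_\vn}(-1,-1,-1)$. So the translates include all the sheaves $\cO_{\Lambda_R}(a,b,c)$.

For fixed $R$ these generate $\Coh(\Lambda_R/\SL(2))$, because $\Lambda_R$ is smooth, $\cO(1,1,1)$ is ample on it, and the bundle attached to a representation of $\SL(2)$ is filtered by line bundles $\cO(a,0,0)$. The product of the ideals of the $\Lambda_R$ is nilpotent. So every coherent sheaf on $\Loc$ is a finite extension of sheaves pushed forward from the stacks $\Lambda_R/\SL(2)$.
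\end{proof}

\subsection{Weights}\label{ss:weights}

Let $\rho:\Loc\to\pt/\dB$ be the map given by $\ell_\infty$. A representation of $\dB$ is a graded vector space with a locally nilpotent operator $\partial$ of weight $-2$, where we give $\cO(1)$ weight $1$. For $M\in\QCoh(\Loc)$, let $M_m$ be the part of $\rho_*M$ of weight $m$. The usual formula for the cohomology of $\dB$ reads
\begin{equation}\label{e:gamma}
\Gamma(\Loc,M(0,0,n))\simeq\Cone(\partial:M_{-n}\to M_{-n-2})[-1].
\end{equation}

An $\cO_\Delta$-module is a $\dB$-equivariant module over $\QQ[e_0,e_1]$, with both variables of weight $2$. Twisting it by $\cO(a,b,c)$ raises its weights by $a+b+c$. Such modules are acyclic for $\rho_*$, which has finite cohomological dimension. So if all the cohomology sheaves $H^i(M)$ are $\cO_\Delta$-modules, then $H^i(M_m)$ is the weight $m$ part $H^i(M)_m$ of $H^i(M)$.

\begin{lemma}\label{l:rho}
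Let $M\in\QCoh(\Loc)$.
\begin{enumerate}
\item For $s=0,1$, we have $\rho_*(\kappa\star_sM)\simeq\rho_*((J_1\star\Avg\star J_1)\star_sM)$.
\item The complex $\rho_*((J_1\star\Avg)\star_\infty M)$ is pulled back from $\pt/\SL(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\rho z_s$ factors through $p_s$, and $\cO_{\PP^1}(-1)$ has no cohomology. So $\rho_*(\Avg\star_sM)=0$ by \eqref{e:avg}, and we apply \eqref{e:beil}.

(2) This complex is $(\rho z_\infty)_*p_\infty^*\eta_\infty(M)$, so the claim is base change.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Langlands duality}

\subsection{Construction of functor}

Define $\Phi:\Perf(\Loc)\to\cD$ by $\Phi(P)=P\star\Wh$. Since $\QCoh(\Loc)=\Ind\,\Perf(\Loc)$, there is a functor
\[
\Psi:\cD\longrightarrow\QCoh(\Loc),\qquad\Hom(P,\Psi\cF)=\Hom(\Phi P,\cF)\quad\text{for }P\in\Perf(\Loc).
\]
By Lemma~\ref{l:wh}(1) and Proposition~\ref{p:asph}, $\Phi$ intertwines the actions of $\Perf(\Loc)$ and of $\cH^{\otimes S}$. Both monoidal categories are rigid, so $\Psi$ intertwines these actions too.

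\begin{remark}
In \cite[\S5.2]{NY1}, the functor on coherent complexes is defined by extending $\Phi$ continuously to a functor from $\QCoh(\Loc)$ to all sheaves on $\Bun$. Taken literally, this extension does not have $\Eis_{-1}$ in its image. Indeed, $\Hom(\Wh,\QQ_{\Bun})=0$, and each $J_n\star_s$ only shifts $\QQ_{\Bun}$. So $\Hom(-,\QQ_{\Bun})$ vanishes on the images of line bundles, hence on the whole image, whereas $\Hom(\Eis_{-1},\QQ_{\Bun})\ne0$. Working with $\Psi$ avoids this problem.
\end{remark}

\subsection{Compatibility with Eisenstein series}\label{ss:psi eis}

\begin{prop}\label{p:eis}
We have $\Psi(\Eis_n)\simeq\cO_\Delta(n+1)$ for all $n\in\ZZ$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:eis}(1) we may assume $n=-1$. Put
\[
M=\Psi(\Eis_{-1}),\qquad M'=\kappa\star_1M,\qquad M''=\kappa\star_0M' .
\]
Thus $M'$ and $M''$ are the tensor products of $M$ with the Koszul complexes of $e_1$ and of $(e_0,e_1)$.

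\emph{Step 1: support.} Multiplication by $d_{st}$ on $M$ is the image under $\Psi$ of a morphism $\Eis_{-1}\to\Eis_1$. By Lemma~\ref{l:wh}(2) it is zero. It is then zero on $M'$ and $M''$ as well. The $d_{st}$ generate the ideal of $\Lambda_S$, so the cohomology sheaves of all three complexes are $\cO_\Delta$-modules. We have long exact sequences
\begin{equation}\label{e:les}
\begin{gathered}
\cdots\to H^i(M)_{m-2}\xrightarrow{\ e_1\ }H^i(M)_m\to H^i(M')_m\to\cdots,\\
\cdots\to H^i(M')_{m-2}\xrightarrow{\ e_0\ }H^i(M')_m\to H^i(M'')_m\to\cdots.
\end{gathered}
\end{equation}

\emph{Step 2: lowest weight.} We have $\Gamma(\Loc,M(0,0,n))=\Hom(\Wh,\Eis_{n-1})$. By Lemma~\ref{l:wh}, this is zero for $n>0$ and is $\QQ$ for $n=0$. So \eqref{e:gamma} shows that $\partial:H^*(M)_m\to H^*(M)_{m-2}$ is bijective for all $m<0$. As $\partial$ is locally nilpotent, $H^*(M)$ has no negative weights. Taking $n=0$ in \eqref{e:gamma}, we find that $H^*(M)_0=\QQ$, in degree zero. By \eqref{e:les}, both statements also hold for $M'$ and $M''$.

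\emph{Step 3: symmetry.} Put $K=J_1\star\Avg\star J_1$. Applying Lemma~\ref{l:rho}(1) twice gives $\rho_*M''\simeq\rho_*\Psi(K\star_0K\star_1\Eis_{-1})$. The two parts of Lemma~\ref{l:eis} give
\begin{align*}
K\star_0K\star_1\Eis_{-1}&\simeq\cO(1,1,1)\star(\Avg\star_0\Avg\star_1\Eis_0)\\
&\simeq(J_1\star\Avg)\star_\infty\bigl(\cO(1,1,0)\star(\Avg\star_1\Eis_0)\bigr).
\end{align*}
By Lemma~\ref{l:rho}(2), the action of $\dB$ on $H^*(M'')$ extends to $\SL(2)$. Its weights are therefore symmetric about zero. By Step 2, $H^*(M'')=\QQ$, in degree zero and weight zero.

\emph{Step 4: Nakayama's lemma.} Induction on $m$ in \eqref{e:les} shows that $M'$, and then $M$, is concentrated in degree zero. The same sequences now say that $e_1,e_0$ is a regular sequence on the nonnegatively graded module $M$, with quotient $\QQ$. So $M$ is freely generated over $\QQ[e_0,e_1]$ by a vector of weight zero. This vector is killed by $\partial$, as there are no negative weights. Hence $M\simeq\cO_\Delta$.
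\end{proof}

\subsection{Equivalence}\label{ss:equiv}

\begin{theorem}\label{t:pgl}
The functor $\Psi$ is an equivalence from $\cD$ to $\Coh(\Loc)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:gen aut} and Proposition~\ref{p:eis}, $\Psi$ takes values in $\Coh(\Loc)$. By Lemma~\ref{l:gen spec}, its image generates. As $\cD$ is idempotent complete, it remains to show that
\[
C(\cF,\cG)=\Cone\bigl(\Hom(\cF,\cG)\to\Hom(\Psi\cF,\Psi\cG)\bigr)
\]
vanishes for all $\cF,\cG\in\cD$. Applying an invertible Hecke operator to both arguments does not change $C$, and such operators generate $\cH$. So by Lemma~\ref{l:gen aut}, it suffices to show that $C(\cF,\Eis_n)=0$ for all $\cF$ and $n$.

\emph{Step 1: pullbacks.} Suppose that $\cF$ is pulled back along $\pi_1$. Write $\cF=K\star_0\Avg[-1]\star_1\Eis_0$ and $\Eis_n=J_n\star_0\Eis_0$, and consider
\[
\Hom_\cH(K,J_n)\longrightarrow\Hom(\cF,\Eis_n)\longrightarrow\Hom(\Psi\cF,\Psi\Eis_n).
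\]
The first arrow is \eqref{e:free} for $E=\Eis_0$. By the equivariance of $\Psi$, the composite is \eqref{e:free} for $E=\Psi(\Eis_0)\simeq\cO_\Delta(1)$. Both are isomorphisms, by Lemmas~\ref{l:radon} and~\ref{l:spec free}. So $C(\cF,\Eis_n)=0$.

\emph{Step 2: periodicity.} Now let $\cF$ be arbitrary. By Step 1, $C(\Avg\star_1\cF,\Eis_n)$ vanishes, and so does
\[
C((J_1\star\Avg\star J_1)\star_1\cF,\ \Eis_n)\simeq C((\Avg\star J_1)\star_1\cF,\ \Eis_{n-1}).
\]
Hence $C(\kappa\star_1\cF,\Eis_n)=0$ by \eqref{e:beil}. By the definition of $\kappa$, this gives
\[
C(\cF,\Eis_n)\simeq C(J_2\star_1\cF,\Eis_n)\simeq C(\cF,\Eis_{n-2}).
\]

\emph{Step 3: large $n$.} Fix $\cF$ and a degree $i$. The sheaf $\cF$ is extended by zero from an open substack of finite type, which misses $Y_n(S)$ for $n\gg0$. For such $n$ we have $\Hom(\cF,\Eis_n)=0$.

On the spectral side, each sheaf $\mathcal{E}xt^j(\Psi\cF,\cO_\Delta)$ is a finitely generated graded $\QQ[e_0,e_1]$-module, so its weights are bounded below. By \eqref{e:gamma}, the group $\Ext^i(\Psi\cF,\cO_\Delta(n+1))$ involves only the weights $-n-1$ and $-n-3$ of these modules, for $j=i,i-1$. So it too vanishes for $n\gg0$.

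Thus $H^iC(\cF,\Eis_n)=0$ for $n\gg0$, and by Step 2 for all $n$.
\end{proof}

The inverse of $\Psi$ is the equivalence \eqref{e:main1}, with all the stated compatibilities. By the definition of $\Psi$ it restricts to $\Phi$ on perfect complexes, so it sends $\cO$ to $\Wh$.

\subsection{The case $G=\SL(2)$}\label{ss:sl2}

The product $A_0A_1A_\infty$ is trivial in $\PGL(2)$ when it equals $\pm1$ in $\SL(2)$. So $\Loc_{\PGL(2)}(\PP^1,S)=(\Lambda^+\sqcup\Lambda^-)/\PGL(2)$, with $\Lambda^+=\Lambda$, and the left side of \eqref{e:main2} is a sum $\cC^+\oplus\cC^-$. The right side is a sum $\cD^+\oplus\cD^-$, according to the sign by which the central automorphism $-1$ acts. Hecke operators preserve all four summands.

\subsubsection{The Eisenstein summand}
The stack $\Bun_{\SL(2)}(\PP^1,S)$ is a $\mu_2$-gerbe over the even degree component of $\Bun$. So pullback identifies the sheaves on that component with $\cD^+$. The Hecke correspondences and induction maps for $\SL(2)$ are base changes of those for $\PGL(2)$. Hence pullback respects Hecke operators, and takes the $\Eis_n$ with $n$ even to the Eisenstein sheaves for $\SL(2)$.

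The generator $\Eis_0$ lives in even degree, and the center acts on $\cO_\Delta(1)$ by the sign. The operators $J_{\pm1}$ switch both the parity of the degree and the central character, while $\Avg$ preserves both. So \eqref{e:main1} restricts to an equivalence $\cC^+\simeq\cD^+$ with the required compatibilities.

\subsubsection{The cuspidal summand}
If a bundle with lines is decomposable, then $-1$ lies in a torus of automorphisms and acts trivially on stalks. By Section~\ref{ss:bun}, the only indecomposable point of $\Bun_{\SL(2)}(\PP^1,S)$ is the open point $\pt/\mu_2$. Hence $\cD^-\simeq\Vect$, generated by the sign local system $W$ on this point.

On $\Lambda^-$, formula \eqref{e:trace} gives $e_se_td_{st}^2=4$, so no $A_s$ equals $1$. Away from $A=1$, the variety $\tN$ is the hypersurface $\tr=2$ in $\SL(2)$. So $\Lambda^-$ is the hypersurface $e_0e_1d_{01}^2=4$ in $\tN^2$. Fixing the distinct lines $\ell_0,\ell_1$ leaves the curve $e_0e_1=4$, on which their stabilizer in $\PGL(2)$ acts simply transitively. Hence $\Lambda^-/\PGL(2)=\pt$, and $\cC^-\simeq\Vect$ is generated by $\cO_{\Lambda^-}(-1,0,0)$.

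This gives the equivalence \eqref{e:main2}. To complete the proof of Theorem~\ref{t:main}, we check that the Hecke operators match on this summand as well.

\begin{lemma}
The functor $P\mapsto P(1,0,0)\star W$ is an equivalence $\cC^-\simeq\cD^-$ that respects Hecke modifications.
\end{lemma}

\begin{proof}
Put $\Avg'=J_{-1}\star\Avg\star J_1\simeq\tau\star\Avg\star\tau$. Both $\Avg\star_s$ and $\Avg'\star_s$ factor through pushforward to a stack of bundles with fixed determinant and only two lines. Every point of such a stack is decomposable, so both operators kill $W$. Conjugation by $J_1$ is an automorphism of $\cH_{\SL(2)}$ that fixes $\cP$ and the central functor. So Proposition~\ref{p:asph} applies to $W$ with the action at $0$ conjugated by $J_1$. It says exactly that our functor respects Hecke modifications.

Since $W$ is indecomposable, one of $\cO_{\Lambda^+}\star W$, $\cO_{\Lambda^-}\star W$ is $W$ and the other is zero. It remains to exclude that $\cO_{\Lambda^+}\star W=W$.

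The Hecke transform of $W$ by the adjoint representation has the form $W\boxtimes\sigma$, for a locally constant complex $\sigma$ on $U$. The group $\mathfrak{S}_3$ of automorphisms of $U$ preserves the isomorphism class of $W$, hence that of $\sigma$. By \eqref{e:beil} we have $\kappa\star_sW=0$, so each $e_s$ acts invertibly on $W$. The line $\ell_s$ filters the adjoint bundle with graded pieces $\cO(2),\cO,\cO(-2)$, and $A_s-1$ maps each piece to the next by a nonzero multiple of $e_s$. So $\sigma$ is a local system of rank three with regular unipotent monodromy about each $s$.

Suppose that $\cO_{\Lambda^+}\star W=W$. At every point of $\Lambda^+$ the three matrices fix a common nonzero vector. So every element of $\pi_1(U)$ acts unipotently on the adjoint bundle over $\Lambda^+$, and hence on $\sigma$. By Kolchin's theorem $\sigma$ has a full flag of subsystems with trivial quotients. By regularity this flag is unique, and its rank two member is a nonsplit extension. The class of this extension spans an $\mathfrak{S}_3$-stable line in $H^1(U,\QQ)$. This is impossible, since $H^1(U,\QQ)$ is the irreducible two-dimensional representation.
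\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
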